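\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Gd}{\Gamma_{\mathrm{div}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\begin{document}

\title[Sums of radicals and a conjecture of R\'emond]{Short proofs of Plessis's theorems on a conjecture of R\'emond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gd$ be the division group of a finitely generated group $\Gamma\subset\Qb^*$.
Plessis proved that if most conjugates over $\Q(\mu_\infty,\Gamma)$ of a linear combination of boundedly many elements of $\Gd$ are near the unit circle, then all of them are.
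We derive this in a few lines, with explicit constants, from the orthogonality of characters.
We also give short proofs of the two other theorems in his approach to R\'emond's conjecture, and we prove his conjecture on small points of bounded length.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{R\'emond's conjecture}
We regard $\Qb$ as a subfield of $\C$, and write $h$ for the absolute logarithmic Weil height and $\mu_\infty$ for the group of roots of unity.
Conjugate numbers have equal heights, and $h(\alpha\beta)\leq h(\alpha)+h(\beta)$ and $h(\alpha^n)=|n|h(\alpha)$ for $\alpha,\beta\in\Qb^*$ and $n\in\Z$.
As in \cite{Plessis}, the phrase \emph{small points of $X$ lie in $Y$} means that $h$ has a positive lower bound on $X\setminus Y$.

Fix for the whole paper a finitely generated subgroup $\Gamma\subset\Qb^*$, and let
\[\Gd=\{\gamma\in\Qb^* : \gamma^n\in\Gamma \text{ for some } n\in\N\},\qquad \N=\{1,2,\dots\}.\]
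Extracting roots produces elements of $\Gd$ of arbitrarily small height.
The degree one form of \cite[Conjecture 3.4]{Remond} says that the field they generate has no other source of small points.

\begin{conj}[R\'emond]\label{conj}
The height has a positive lower bound on $\Q(\Gd)^*\setminus\Gd$.
\end{conj}

For finite $\Gamma$ this is a theorem of Amoroso and Dvornicich \cite{AD}.
In positive rank, Amoroso \cite{Amoroso} treated subfields such as the one generated by the $3^n$-th roots of $2$.
Conti, Del Corso, Plessis and Terracini \cite{CDPT} recently extended this to many radical extensions involving finitely many primes.
Pottmeyer \cite{Pottmeyer} and Checcoli and Dill \cite{CD} verified a group-theoretic consequence of the conjecture.
Our subject is the approach of Plessis \cite{Plessis}, which allows radicals of every order but bounds the number of terms in a sum.

\subsection{Presentation of results}
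Put $K_\Gamma=\Q(\mu_\infty,\Gamma)$.
For $y\in\Qb$, let $O_\Gamma(y)$ be the set of conjugates of $y$ over $K_\Gamma$.
For $\varepsilon>0$, let $d_{\Gamma,\varepsilon}(y)$ be the proportion of $x\in O_\Gamma(y)$ with $1-\varepsilon\leq|x|^2\leq1+\varepsilon$.
Let $U(\Gamma)$ be the set of $y\in\Qb^*$ such that $|x|=|y|$ for all $x\in O_\Gamma(y)$.
Finally, the elements of \emph{length} at most $N$ form the set
\[l_N(\Gamma)=\{a_1\gamma_1+\dots+a_N\gamma_N : a_j\in K_\Gamma,\ \gamma_j\in\Gd\}.\]

The next three statements are Theorems 1.2, 1.6 and 1.8 of \cite{Plessis} (we use the numbering of the arXiv version).

\begin{thm}[Plessis]\label{thm reduction}
Conjecture \ref{conj} holds if and only if every sequence $(y_n)$ in $\Q(\Gd)^*$ with $h(y_n)\to0$ and $d_{\Gamma,\varepsilon}(y_n)\to1$ for each $\varepsilon>0$ has all but finitely many terms in $\Gd$.
\end{thm}

\begin{thm}[Plessis]\label{thm main}
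Let $N\in\N$.
If a sequence $(y_n)$ in $l_N(\Gamma)$ satisfies $d_{\Gamma,\varepsilon}(y_n)\to1$ for each $\varepsilon>0$, then for each $\varepsilon>0$ the equality $d_{\Gamma,\varepsilon}(y_n)=1$ holds for all but finitely many $n$.
\end{thm}

\begin{thm}[Plessis]\label{thm circle}
For every $N\in\N$, small points of $l_N(\Gamma)\cap U(\Gamma)$ lie in $\Gd$.
\end{thm}

Theorem \ref{thm main} is the hardest result of \cite{Plessis}, and it is our main target.
Its original proof fills Sections 6--8 there.
It uses bounds for the degrees of Kummer extensions, an equidistribution theorem in several variables, successive extractions of subsequences and analytic continuation.
Our proof needs none of these.
The function $\sigma\mapsto|\sigma y|^2-1$ is a combination of at most $N^2$ characters, and such a function cannot be concentrated on a small set.
The inequality expressing this is the one behind the uncertainty principle on finite abelian groups \cite{MS,DS}.
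It also makes the theorem explicit and uniform in $\Gamma$, see Proposition \ref{prop main}.

For the two other theorems we keep Plessis's ideas and remove the heavier tools.
In Theorem \ref{thm reduction}, Bilu's equidistribution theorem is replaced by an elementary radial estimate, essentially that of Amoroso and Plessis \cite[Theorem 1.2(1)]{AP}, who follow Mignotte.
In Theorem \ref{thm circle}, the use of the box principle followed by an extreme frequency comes from \cite[Section 4]{Plessis}.
We apply it directly to one automorphism at a time, so that lower bounds for Kummer degrees and normalizations of exponents become unnecessary.

The same point of view shows that the hypothesis $y\in U(\Gamma)$ is superfluous.

\begin{thm}\label{thm length}
For every $N\in\N$, small points of $l_N(\Gamma)\setminus\{0\}$ lie in $\Gd$.
\end{thm}

This proves \cite[Conjecture 1.4]{Plessis}.
It also extends to every $\Gamma$ the result of \cite[Corollary 1.9]{Plessis}, where all conjugates of all elements of $\Gamma$ had to lie on the unit circle.
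Conjecture \ref{conj}, which we do not prove, is thus equivalent to the boundedness of lengths predicted in \cite[Conjecture 1.3]{Plessis}.
Theorem \ref{thm length} is proved last and is not used for the other three.

The only non-elementary result that we quote is the Amoroso--Zannier bound in abelian extensions (Theorem \ref{thm AZ}), on which \cite{Plessis} relies as well.
It plays no role in Theorems \ref{thm reduction} and \ref{thm main}.

\section{Kummer theory}
Write $k=\Q(\Gamma)$, $K=K_\Gamma$ and $L=\Q(\Gd)$.
An automorphism of $\Qb$ over the number field $k$ multiplies each $\gamma\in\Gd$ by a root of unity, so it preserves $\Gd$ and $L$.
Put $G=\Gal(L/K)$.
Since $G$ fixes $\mu_\infty$ pointwise, the map $\sigma\mapsto\sigma\gamma/\gamma$ is a character $G\to\mu_\infty$ for each $\gamma\in\Gd$.

The set $\Gd$ spans $L$ over $K$.
Given $y\in L$, we always choose an expression $y=z_1+\dots+z_l$, where $z_j=a_j\gamma_j$ with $a_j\in K$ and $\gamma_j\in\Gd$, in which $l\in\N$ is least.
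Thus $l\leq N$ if $y\in l_N(\Gamma)$.
If $y\neq0$, the $z_j$ are linearly independent over $K$, because a relation would let us eliminate a term.
Denoting by $\chi_j$ the character attached to $\gamma_j$, we have
\begin{equation}\label{eq Kummer}
\sigma y=\sum_{j=1}^l\chi_j(\sigma)z_j\qquad(\sigma\in G).
\end{equation}

\section{Proof of Theorem \ref{thm reduction}}

\begin{lmm}\label{lmm radial}
Every $x\in L^*$ has a conjugate $y$ over $k$ such that
\[1-d_{\Gamma,\varepsilon}(y)\leq\frac{4[k:\Q]\,h(x)}{\log(1+\varepsilon)}\qquad\text{for all }\varepsilon>0.\]
\end{lmm}

\begin{proof}
Put $\lambda(t)=\bigl|\log|t|^2\bigr|$.
By the definition of the height, the sum of $\lambda$ over the conjugates of $x$ over $\Q$ is at most $2[\Q(x):\Q](h(x)+h(1/x))$.
As $[\Q(x):\Q]\leq[k:\Q][k(x):k]$, the mean of $\lambda$ on the set of conjugates of $x$ over $k$ is at most $4[k:\Q]h(x)$.
This set is a disjoint union of $G$-orbits, so the same bound holds for the mean on one orbit $O_\Gamma(y)$.
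Finally, $\lambda(t)\geq\log(1+\varepsilon)$ whenever $|t|^2\notin[1-\varepsilon,1+\varepsilon]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm reduction}]
The ``only if'' part is immediate.
If the conjecture fails, take $x_n\in L^*\setminus\Gd$ with $h(x_n)\to0$.
The conjugates $y_n$ given by Lemma \ref{lmm radial} also lie in $L^*\setminus\Gd$.
They satisfy $h(y_n)\to0$ and $d_{\Gamma,\varepsilon}(y_n)\to1$ for each $\varepsilon>0$.
\end{proof}

\section{Proof of Theorem \ref{thm main}}

\begin{prop}\label{prop main}
Let $y\in l_N(\Gamma)$ and $\varepsilon>0$.
If $d_{\Gamma,\varepsilon}(y)\geq1-1/(2N^2)$, then $\bigl||x|^2-1\bigr|\leq2N^2\varepsilon$ for every $x\in O_\Gamma(y)$.
\end{prop}

\begin{proof}
View the $\chi_j$ as characters of the finite group $H=\Gal(K(\gamma_1,\dots,\gamma_l)/K)$.
For $\sigma\in H$, equation \eqref{eq Kummer} gives
\[f(\sigma):=|\sigma y|^2-1=\sum_{r,s=1}^l z_r\overline{z_s}\,(\chi_r\chi_s^{-1})(\sigma)-1=\sum_{\chi\in X}c_\chi\chi(\sigma)\]
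for some $c_\chi\in\C$, where the set $X=\{\chi_r\chi_s^{-1}\}$ contains the trivial character and has at most $N^2$ elements.
Let $M=\max_H|f|$.
As $\sigma$ runs through $H$, the number $\sigma y$ takes each value in $O_\Gamma(y)$ equally often.
So $|f|>\varepsilon$ on a proportion at most $1/(2N^2)$ of $H$.
By the orthogonality of characters,
\[|c_\chi|=\Bigl|\frac1{\#H}\sum_{\sigma\in H}f(\sigma)\overline{\chi(\sigma)}\Bigr|\leq\varepsilon+\frac M{2N^2}.\]
Hence $M\leq\sum_{\chi\in X}|c_\chi|\leq N^2\varepsilon+M/2$, that is, $M\leq2N^2\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Given $\varepsilon>0$, put $\varepsilon'=\varepsilon/(2N^2)$.
For large $n$ we have $d_{\Gamma,\varepsilon'}(y_n)\geq1-1/(2N^2)$, and then $d_{\Gamma,\varepsilon}(y_n)=1$ by Proposition \ref{prop main}.
\end{proof}

\section{Proof of Theorem \ref{thm circle}}
We use the following special case of \cite[Theorem 1.1]{AZ}.

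\begin{thm}[Amoroso--Zannier]\label{thm AZ}
If $F$ is an abelian extension, finite or not, of a number field, then there is $c>0$ such that $h(a)\geq c$ for all $a\in F^*\setminus\mu_\infty$.
\end{thm}

For $m\in\N$, put
\[E_m=\{y\in L^* : \sigma^my/y\in\mu_\infty\text{ for all }\sigma\in G\}.\]
The next proof has two steps.
The first is a Kummer descent of a familiar kind, compare \cite{Amoroso,CDPT}.
The second reproves a result of R\'emond, see \cite[Corollary 2.3]{Pottmeyer} and \cite[Lemma 1.5]{Plessis}.

\begin{lmm}\label{lmm Em}
For every $m\in\N$, small points of $E_m$ lie in $\Gd$.
\end{lmm}

\begin{proof}
Let $\alpha_1,\dots,\alpha_b$ generate $\Gamma$.
Modulo $\mu_\infty$, each element of $\Gd$ has the form $\prod_t\alpha_t^{e_t}$ with $(e_t)\in\Q^b$.
So $\Gd/(\Gd\cap K^*)$ is a quotient of $\Q^b$.
Its finitely generated subgroups are therefore generated by $b$ elements, and its $m$-torsion has order at most $m^b$.
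Consequently the field $F=K(\{\gamma\in\Gd:\gamma^m\in K\})$ is finite over $K$.

Let $y\in E_m$.
If $\sigma^my=\zeta y$ with $\zeta\in\mu_\infty$, then \eqref{eq Kummer} and the linear independence of the $z_j$ give $\chi_j(\sigma)^m=\zeta$ for every $j$.
Thus $G$ fixes each $(\gamma_j/\gamma_1)^m$, and $y=a\gamma_1$ with $a\in F^*$.

The field $F$ is generated by $\mu_\infty$ over a number field, so Theorem \ref{thm AZ} provides a constant $c$ for it.
Fix an integer $Q>2\sum_th(\alpha_t)/c$, and write $\gamma_1=\prod_t\alpha_t^{e_t}$ modulo $\mu_\infty$.
By Dirichlet's approximation theorem there are integers $1\leq q\leq Q^b$ and $p_t$ with $|qe_t-p_t|\leq1/Q$ for all $t$.
Then $\beta=\prod_t\alpha_t^{p_t}\in\Gamma$ satisfies $h(\beta/\gamma_1^q)<c/2$.
If $h(y)<c/(2Q^b)$, the element $a^q\beta=y^q\beta/\gamma_1^q$ of $F^*$ has height less than $c$, so it is a root of unity.
Hence $a$ and $y$ belong to $\Gd$.
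\end{proof}

\begin{proof}[Proof of Theorem \ref{thm circle}]
By Lemma \ref{lmm Em}, it suffices to show that every $y\in l_N(\Gamma)\cap U(\Gamma)$ lies in $E_m$ for $m=(4^N)!$.
Let $\sigma\in G$, and cut the unit circle into four half-open quarters.
Two of the tuples $(\chi_j(\sigma)^n)_{j\leq l}$ with $0\leq n\leq4^N$ lie in the same product of quarters.
So there is $q\in\{1,\dots,4^N\}$ such that every $\chi_j(\sigma^q)$ has an argument in $(-\pi/2,\pi/2)$.
Collecting the terms of \eqref{eq Kummer} for which these arguments agree, we obtain
\[\sigma^{qn}y=\sum_{r=1}^R w_re^{in\theta_r}\qquad(n\in\Z),\]
with $w_r\neq0$ and $-\pi/2<\theta_1<\dots<\theta_R<\pi/2$.
Since $y\in U(\Gamma)$,
\[|y|^2=\sum_{r,s=1}^R w_r\overline{w_s}\,e^{in(\theta_r-\theta_s)}\qquad(n\in\Z).\]
All the differences $\theta_r-\theta_s$ lie in $(-\pi,\pi)$.
If $R>1$, the largest is non-zero and occurs only once, with coefficient $w_R\overline{w_1}\neq0$.
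This contradicts the linear independence of the characters of $\Z$.
So $R=1$, and $\sigma^my/y=\chi_1(\sigma)^m\in\mu_\infty$ because $q$ divides $m$.
\end{proof}

\section{Proof of Theorem \ref{thm length}}
Bounded length forces a determinant of conjugates to vanish.
The following lemma turns this additive relation into a multiplicative one.
It is an explicit instance of Zhang's theorem on small points in tori \cite{Zhang}.
The proof follows the elementary method of Schmidt \cite{Schmidt} and of Bombieri and Zannier \cite{BZ}, which rests on Dobrowolski's use of the Frobenius congruence \cite{Dobrowolski}.

\begin{lmm}\label{lmm sum}
Let $u_1,\dots,u_T\in\Qb^*$ have sum $0$ and heights at most $1/(T+3)!$.
Then $u_j/u_1\in\mu_\infty$ for some $j\geq2$.
\end{lmm}

\begin{proof}
Put $S_n=\sum_ju_j^n$.
We show by induction that $S_n=0$ for each positive integer $n\leq T\cdot T!$ coprime to $T!$.
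The case $n=1$ is the hypothesis.
Otherwise $n=pn'$ with $p>T$ prime and $S_{n'}=0$.
Then $S_n=S_{pn'}-S_{n'}^p$ is $p$ times a form of degree $n$ in the $u_j$ with integer coefficients.
At every place $v$ of $\Q(u_1,\dots,u_T)$ we thus have
\[|S_n|_v\leq C_v\prod_j\max\{1,|u_j|_v\}^n,\]
where $|\cdot|_v$ extends a usual absolute value of $\Q$, and where $C_v=|p|_v$ for finite $v$ and $C_v=T$ for infinite $v$.
If $S_n\neq0$, the product formula gives the contradiction
\[\frac1{T+1}<\log\frac pT\leq n\sum_jh(u_j)\leq\frac{T^2\cdot T!}{(T+3)!}<\frac1{T+1}.\]

Set $t_j=u_j^{T!}$.
The vanishing of $S_{1+rT!}$ for $0\leq r<T$ shows that $\sum_ju_jP(t_j)=0$ for every polynomial $P$ of degree less than $T$.
Taking $P(X)=\prod_{j\geq2}(X-t_j)$, we get $t_1=t_j$ for some $j\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm length}]
Put $T=(N+1)!$.
By Lemma \ref{lmm Em}, it suffices to show that every $y\in l_N(\Gamma)\setminus\{0\}$ with $h(y)\leq1/(T+4)!$ lies in $E_{N!}$.
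Let $\sigma\in G$.
By \eqref{eq Kummer}, the matrix
\[(\sigma^{r-s}y)_{0\leq r,s\leq N}=\sum_{j=1}^lz_j\bigl(\chi_j(\sigma)^r\chi_j(\sigma)^{-s}\bigr)_{0\leq r,s\leq N}\]
is a sum of at most $N$ matrices of rank one, so its determinant is $0$.
This determinant is the sum of the $T$ numbers $u_\rho=\mathrm{sgn}(\rho)\prod_{r}\sigma^{r-\rho(r)}y$, indexed by the permutations $\rho$ of $\{0,\dots,N\}$.
Each has height at most $(N+1)h(y)\leq1/(T+3)!$, and $u_{\mathrm{id}}=y^{N+1}$.
Lemma \ref{lmm sum} yields $\rho\neq\mathrm{id}$ with $u_\rho/y^{N+1}\in\mu_\infty$.

Let $V$ be the subgroup of $L^*/\mu_\infty$ generated by the classes of the elements of $O_\Gamma(y)$, written additively, and let $\xi$ be the class of $y$.
Then
\[(N+1)\xi=\sum_{r=0}^N\sigma^{r-\rho(r)}\xi.\]
The group $V$ is finitely generated and torsion-free, and $\sigma$ acts on it with finite order.
So $V$ embeds in $V\otimes\R$, which carries a $\sigma$-invariant Euclidean norm.
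For this norm, $\xi$ is the mean of $N+1$ vectors having the same norm as $\xi$.
By strict convexity they all equal $\xi$.
Choosing $r$ with $\rho(r)\neq r$, we find $\sigma^q\xi=\xi$ for some $q\in\{1,\dots,N\}$.
Hence $\sigma^{N!}y/y\in\mu_\infty$, as required.
\end{proof}

\end{document}
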